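\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}

\title{Fluctuations of random determinants in the Gram and Wishart ensembles with only two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Summary.} {\small Let $B_{n,r}$ be an $n\times r$ matrix with i.i.d.\ centered entries of variance one. With no further assumption, we describe the fluctuations of $\log\det(B_{n,r}'B_{n,r})$ and of its version with normalized columns, up to and including $r=n$. Each behaves like a Gaussian variable plus an independent, explicit sum over the large entries. This gives central limit theorems for all regularly varying tails of finite variance. It also gives a law with all moments of order less than $4$ for which no central limit theorem holds. Finally, we find necessary and sufficient conditions for the fluctuation theorems that Rouault proved for Gaussian entries. In particular, if $\xi$ denotes an entry, Girko's logarithmic law holds if and only if $\E[\xi^4;|\xi|\le x]=o(\sqrt{\log x})$. Its Gram version holds if and only if $x^3\Pp(|\xi|>x)=o((\log x)^{1/4})$.}

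\medskip
\noindent{\bf A.M.S. Classification.} {\tt 60B20, 15A15, 60F05, 60F17, 62H10}

\section{Introduction}

Let $\xi$ be a real random variable with $\E\xi=0$ and $\E\xi^2=1$, and let $(\xi_{ij})$ be independent copies of it. For $r\le n$, let $B_{n,r}$ be the matrix with columns $b_j=(\xi_{1j},\dots,\xi_{nj})'$, $j\le r$, and set
\[
\Xi_{n,r}=\log\det\Big(\frac1nB_{n,r}'B_{n,r}\Big),\qquad
\Upsilon_{n,r}=\log\frac{\det(B_{n,r}'B_{n,r})}{\|b_1\|^2\cdots\|b_r\|^2}.
\]
We speak of the Wishart and Gram ensembles respectively, even when $\xi$ is not Gaussian. The second quantity is the log-determinant of a sample correlation matrix.

For Gaussian $\xi$, Rouault \cite[Theorems 4.3 and 5.3]{R} showed that both quantities, centered and indexed by $t=r/n\in[0,1)$, converge to Gaussian diffusions. At $t=1$ they obey the \emph{logarithmic law}: they are asymptotically normal with center $-n-\frac12\log n$ and variance $2\log n$.

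For other entries, the logarithmic law for $\Xi_{n,n}$ was stated by Girko \cite{G}. It was proved by Nguyen and Vu \cite{NV} for subexponential tails, and by Bao, Pan and Zhou \cite{BPZ} under a fourth moment. The strongest results we know are those of Liu, Shao, Shi and Xu \cite{LSSX} for $\Xi_{n,n}$, which need a fourth moment up to a power of the logarithm, and those of Li, Liu, Xie and Zhou \cite{LLXZ} for $\Upsilon_{n,n}$, which need a regularly varying tail of index at least $3$. Here we treat every law of finite variance.

Section~\ref{dec} sets up the decompositions. Section~\ref{gram} contains the results for the Gram ensemble and Section~\ref{wish} those for the Wishart ensemble. In each we give the general description of the fluctuations (Theorems~\ref{G1} and~\ref{W1}), a pathwise limit for heavy tails (Theorems~\ref{G2} and~\ref{W2}), and the exact range of validity of the statements of \cite{R} (Theorems~\ref{G3} and~\ref{W3}). Section~\ref{ext} says what is not covered. The proofs are in Sections~\ref{pg} and~\ref{pw}, and estimates on sums of independent variables are in the Appendix.

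Throughout, $n$ is large, and $c,C$ are positive constants that may depend on the law of $\xi$. We write $x\lesssim y$ for $x\le Cy$, and
\[
\J(x)=x\log x-x+1,\qquad \phi(x)=x-1-\log x .
\]
The letter $N$ denotes a standard normal variable independent of the entries, and ${\bf B}$ a standard Brownian motion. We write $X_n\simeq X_n'$ if $\E e^{i\theta X_n}-\E e^{i\theta X_n'}\to0$ for all real $\theta$. Our $X_n'$ are always tight, so the two sequences then have the same limit laws along the same subsequences. The event that $B_{n,n}$ is singular has probability $o(1)$ (see the proof of Lemma~\ref{edge}) and is ignored in limit statements.

We end with the origin of the tools. The martingale of perpendiculars, and its splitting into diagonal and off-diagonal parts, go back to \cite{G,NV,BPZ,HP}. Diagonal entries of the projections were bounded through a regularized resolvent in \cite{BPZ} and, nearly optimally, in \cite{LLXZ}. What we add is a bound of optimal order and an expansion for these entries under two moments (Lemmas~\ref{deloc} and~\ref{diag}). We then apply the Efron--Stein inequality to all but $o(n)$ columns at once, which avoids computing the large drift created by heavy tails.

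\section{Decompositions}\label{dec}

\subsection{Perpendiculars}

Put $\tau=\E\min(\xi^2,n)$, so that $\tau\to1$, and
\[
u=\frac{\xi^2}{n\tau},\qquad u_{ij}=\frac{\xi_{ij}^2}{n\tau},\qquad m_k=n-k+1\quad(k\ge1),\qquad m_*=\lceil\log^2n\rceil .
\]
Let $\F_k=\sigma(b_1,\dots,b_k)$, and let $P_k$ be the orthogonal projection onto $\{b_1,\dots,b_{k-1}\}^\perp$. Set
\[
Z_k=\frac{b_k'P_kb_k}{m_k\tau},\qquad U_k=\sum_{i\le n}u_{ik},\qquad \zeta_k=\log\frac{Z_k}{U_k}.
\]
Gram--Schmidt orthogonalization gives
\begin{equation}\label{perp}
\Upsilon_{n,r}=\sum_{k\le r}\Big(\log\frac{m_k}n+\zeta_k\Big),\qquad
\Xi_{n,r}=\Upsilon_{n,r}+S_{n,r},\qquad S_{n,r}=\sum_{k\le r}\log(\tau U_k).
\end{equation}
Since $\xi$ may have atoms, we center with truncated means:
\[
M^G_{n,r}=\sum_{k\le r}\log\frac{m_k}n+\sum_{k\le r\wedge(n-m_*)}\E[\zeta_k;|\zeta_k|\le n],\qquad
M^W_{n,r}=M^G_{n,r}+re_n,
\]
where $e_n=\E[S_{n,1};|S_{n,1}|\le n]$.

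\subsection{The large entries}

Let $u'$ be an independent copy of $u$, and put
\[
h(x,y)=\log\frac{1+x+y}{(1+x)(1+y)},\qquad
\tilde h(x,y)=h(x,y)-\E h(x,u)-\E h(u,y)+\E h(u,u').
\]
Large entries act on $\Xi$ one at a time, and on $\Upsilon$ through pairs lying in the same row. The corresponding sums are
\[
K_{n,r}=\sum_{i\le n}\sum_{j\le r}\big(\log(1+u_{ij})-\E\log(1+u)\big),\qquad
H_{n,r}=\sum_{i\le n}\ \sum_{j<k\le r}\tilde h(u_{ij},u_{ik}).
\]
Both are martingales in $r$ and sums of i.i.d.\ terms in $i$. Their sizes are measured by
\[
\ep=\ep_n=\frac1n\E\min(\xi^4,n^2),\qquad \lambda=n\E\log^2(1+u),\qquad \kappa=n^2\E h(u,u')^2 .
\]
We check in the Appendix that
\begin{equation}\label{par}
\frac1n\lesssim\ep\lesssim\lambda\to0,\qquad \lambda\lesssim\ep\log^2n,\qquad \ep^2\lesssim\kappa\lesssim\ep\lambda,
\end{equation}
\begin{equation}\label{var}
\Var K_{n,r}=r\lambda+O(1),\qquad \Var H_{n,r}=\frac{r(r-1)}{2n}\kappa+o(1).
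\end{equation}
Some statements use the following condition, which every regularly varying tail of finite variance satisfies:
\begin{equation}\tag{R}
\text{there are $y>1$, $q<1$ with }\ \Pp(|\xi|>yx)\le q\,\Pp(|\xi|>x)\ \text{ for all large $x$.}
\end{equation}
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$, uniformly in the indices involved. Finally, $L=L_{n,r}=\log\frac n{n-r+1}$.

\section{Determinants in the Gram ensemble}\label{gram}

The proofs for this section are in Section~\ref{pg}.

\subsection{Mean and variance}

\begin{prop}\label{mv}
\begin{enumerate}
\item For $r\le n-m_*$ there is a centered variable $R_{n,r}$ such that
\[
\Upsilon_{n,r}=M^G_{n,r}+H_{n,r}+R_{n,r}\quad\text{w.o.p.},\qquad
\E R_{n,r}^2\lesssim\frac n{n-r}+n\lambda\ep^2 .
\]
\item Define $\Delta_{n,r}$ by
\[
M^G_{n,r}=\sum_{k\le r}\log\frac{m_k}n+\sum_{k\le r\wedge(n-m_*)}\Big(\frac1n-\frac1{m_k}\Big)-\Delta_{n,r}.
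\]
Then $\max_r|\Delta_{n,r}|\le Cn\kappa+o(1)$, and $\Delta_{n,r}\ge cn\ep^2-o(1)$ for $r\ge n/3$.
\end{enumerate}
\end{prop}

By Stirling's formula, for $r=\lfloor nt\rfloor$ and locally uniformly in $t\in[0,1)$,
\begin{equation}\label{stir}
\begin{aligned}
M^G_{n,r}&=-n\J(1-r/n)+t+\tfrac12\log(1-t)-\Delta_{n,r}+o(1),\\
M^G_{n,n}&=-n-\tfrac12\log n-\Delta_{n,n}+O(\log\log n).
\end{aligned}
\end{equation}

\subsection{Fluctuations}

\begin{theo}\label{G1}
Let $r=r_n\le n$ with $\liminf r/n>0$, and put $\sigma_{n,r}^2=2L+r^2\kappa/(2n)$. Assume that $\sigma_{n,r}\to\infty$, which is automatic when $r/n\to1$. Then
\[
\frac{\Upsilon_{n,r}-M^G_{n,r}}{\sigma_{n,r}}\ \simeq\ \frac{H_{n,r}+\sqrt{2L}\,N}{\sigma_{n,r}} .
\]
Under {\rm(R)}, both sides converge in distribution to $N$.
\end{theo}

\begin{theo}\label{G2}
Let $\Pp(|\xi|>x)$ be regularly varying with exponent $-\alpha$, $2\le\alpha<3$. Then
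\[
\sigma_{n,n}^2\sim n^3\,\Pp(\xi^2>n)^2\ \frac{\alpha^2}8\int_0^\infty\!\!\int_0^\infty\frac{h(x,y)^2}{(xy)^{1+\alpha/2}}\,dx\,dy .
\]
If $\alpha>2$, then $(\Upsilon_{n,\lfloor nt\rfloor}-M^G_{n,\lfloor nt\rfloor})/\sigma_{n,n}\Rightarrow{\bf B}_{t^2}$ in the Skorokhod space $\mathbb D([0,1])$.
\end{theo}

A central limit theorem with a new normalization for $\alpha<3$ was predicted for linear spectral statistics by Li, Pan, Xie and Zhou \cite{LPXZ}. The two theorems confirm this for the log-determinant when the variance is finite. For the trace of the squared correlation matrix, the transition at $\alpha=3$ is studied in \cite{CPW,HHS}.

\subsection{The range of universality}

Let $Y$ be the diffusion of \cite{R}: $Y_0=0$ and
\[
dY_t=\frac{1-2t}{2(1-t)}\,dt+\sqrt{\frac{2t}{1-t}}\,d{\bf B}_t .
\]

\begin{theo}\label{G3}
\begin{enumerate}
\item The process $\Upsilon_{n,\lfloor nt\rfloor}+n\J(1-\lfloor nt\rfloor/n)$ converges in distribution to $Y$ in $\mathbb D([0,1))$ if and only if $x^3\Pp(|\xi|>x)\to0$.
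\item We have $(\Upsilon_{n,n}+n+\frac12\log n)/\sqrt{2\log n}\Rightarrow N$ if and only if
\[
x^3\,\Pp(|\xi|>x)=o\big((\log x)^{1/4}\big).
\]
\end{enumerate}
Under the first condition the two convergences hold jointly, with $N$ independent of $Y$.
\end{theo}

For regularly varying tails and fixed $t$, the first condition was found in \cite{LPXZ,LLXZ}, after the symmetric case with $\alpha\in(3,4)$ in \cite{HP}. The convergence in part 2 is proved in \cite[Theorem 1.2]{LLXZ} for regularly varying tails with $x^3\Pp(|\xi|>x)=O((\log x)^{1/4-c})$, a condition those authors expected to be nearly optimal.

\section{Determinants in the Wishart ensemble}\label{wish}

The proofs for this section are in Section~\ref{pw}.

\subsection{Fluctuations}

\begin{theo}\label{W1}
Let $r=r_n\le n$ with $\liminf r/n>0$, and put $s_{n,r}^2=2L+r\lambda$. Assume that $s_{n,r}\to\infty$, which is automatic when $r/n\to1$ or $\E\xi^4=\infty$. Then
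\[
\frac{\Xi_{n,r}-M^W_{n,r}}{s_{n,r}}\ \simeq\ \frac{K_{n,r}+\sqrt{2L}\,N}{s_{n,r}} .
\]
Both sides converge in distribution to $N$ if and only if, for every $\delta>0$,
\begin{equation}\label{lind}
n^2\,\E\big[\log^2(1+u);\ \log(1+u)>\delta s_{n,r}\big]=o(s_{n,r}^2).
\end{equation}
This is the case under {\rm(R)}.
\end{theo}

In \cite{LSSX}, $\Xi_{n,n}$ standardized by its exact mean and variance is shown to be asymptotically normal when the entries have bounded densities and $\E[\xi^4/\log^A(e+|\xi|)]<\infty$ for some $A$. That moment condition cannot be relaxed to the existence of all moments of order less than $4$.

\begin{prop}\label{pois}
There is a symmetric $\xi$ with $\E|\xi|^p<\infty$ for all $p<4$ such that, along a subsequence, $1+(\Xi_{n,n}-M^W_{n,n})/s_{n,n}$ converges to the Poisson law of mean $1$. No affine normalization of $\Xi_{n,n}$ then converges to $N$.
\end{prop}

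\begin{theo}\label{W2}
Let $\Pp(|\xi|>x)$ be regularly varying with exponent $-\alpha$, $2\le\alpha<4$. Then
\[
s_{n,n}^2\sim n^2\,\Pp(\xi^2>n)\ \frac\alpha2\int_0^\infty\frac{\log^2(1+x)}{x^{1+\alpha/2}}\,dx .
\]
If $\alpha>2$, then $(\Xi_{n,\lfloor nt\rfloor}-M^W_{n,\lfloor nt\rfloor})/s_{n,n}\Rightarrow{\bf B}_t$ in $\mathbb D([0,1])$.
\end{theo}

The order $n^{1-\alpha/4}$ agrees with the one found by the spectral method for traces of resolvents \cite{BM,M}. Those results do not cover the logarithm at the hard edge.

\subsection{The range of universality}

\begin{theo}\label{W3}
\begin{enumerate}
\item The process $\Xi_{n,\lfloor nt\rfloor}+n\J(1-\lfloor nt\rfloor/n)$ converges in distribution in $\mathbb D([0,1))$ if and only if $\nu=\Var(\xi^2)$ is finite. The limit is then $Y_t-\nu t/2+\sqrt\nu\,\widetilde{\bf B}_t$, where $\widetilde{\bf B}$ is a Brownian motion independent of $Y$.
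\item We have $(\Xi_{n,n}+n+\frac12\log n)/\sqrt{2\log n}\Rightarrow N$ if and only if
\begin{equation}\label{girko}
\E[\xi^4;|\xi|\le x]=o\big(\sqrt{\log x}\big).
\end{equation}
\end{enumerate}
If $\nu<\infty$, the two convergences hold jointly and the limits are independent.
\end{theo}

For $\nu=2$ the limit in part 1 is the process $X$ of \cite{R}. For i.i.d.\ entries, the sufficient condition of \cite{LSSX} for part 2 reads $\E[\xi^4/\sqrt{\log(e+|\xi|)}]<\infty$. It is strictly stronger than (\ref{girko}), as the tail $x^{-4}(\log x)^{-1/2}(\log\log x)^{-1}$ shows.

\section{Possible extensions}\label{ext}

Three questions are not settled here.

First, we use that the entries have a common law, whereas \cite{BPZ,LSSX} allow different laws, and \cite{LSSX} also gives rates of convergence.

Second, the correction $\Delta_{n,r}$ is not computed in closed form. Under (R) it has exact order $n\ep^2$ whenever this quantity diverges and $r\ge n/3$. In Theorem~\ref{W2} it is negligible when $\alpha>8/3$.

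Third, if $r/n\to t<1$ and $n\kappa$ stays of order one, Proposition~\ref{mv} shows that $\Upsilon_{n,r}-M^G_{n,r}$ is tight, but we do not identify its limit laws.

\section{Proofs of Section \ref{gram}}\label{pg}

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} in the following form. If $F$ is a square integrable function of independent variables and $F_i$ does not depend on the $i$-th one, then $\Var F\le\sum_i\E(F-F_i)^2$.

We write $Z_k=D_k+\Gamma_k$ and $\zeta_k=\Lambda_k+\Theta_k$. Dropping the index $k$,
\begin{gather*}
q_{il}=\frac{P_{il}}m,\qquad a_i=nq_{ii},\qquad D=\sum_ia_iu_i,\qquad \Gamma=\frac1\tau\sum_{i\ne l}q_{il}\xi_i\xi_l,\\
\Lambda=\log\frac DU,\qquad \Theta=\log\frac ZD,\qquad v=\frac1n\sum_i(a_i-1)^2 .
\end{gather*}
If $P$ has rank $m$, then $\sum_i a_i=n$ and, given $P$,
\begin{equation}\label{om}
\omega:=\sum_{i\ne l}q_{il}^2=\frac1m-\frac{1+v}n,\qquad \E\Gamma=0,\qquad\E\Gamma^2=\frac{2\omega}{\tau^2}\lesssim\frac1m .
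\end{equation}

\subsection{The diagonal of the projections}

\begin{lem}\label{deloc}
Let $n'\in\{n-1,n\}$ and $m_*\le m\le n'$. Let $P$ project onto the orthogonal complement of the columns of $B=B_{n',n'-m}$. There is a constant $C_0$ such that, w.o.p., $P$ has rank $m$ and $\max_iP_{ii}\le C_0m/n$.
\end{lem}

We call such a projection \emph{regular}.

\begin{proof}
The rank follows from Lemma~\ref{sb}, applied to each column in turn. For the diagonal we may assume $m\le n'/4$ and $i=1$. Let $x'$ be the first row of $B$, and let $B_1$ consist of the other rows. Put $\eta=m^2/n'$, $A=(B_1'B_1+\eta)^{-1}$ and $T=\tr A$. Since $P\le\eta(BB'+\eta)^{-1}$,
\[
P_{11}\le(1+x'Ax)^{-1}.
\]
It suffices to show that $T\gtrsim n/m$ w.o.p. Indeed, then $T/\|A\|\ge\eta T\gtrsim m$, and Lemma~\ref{sb} gives $x'Ax\gtrsim n/m$ w.o.p.

Let $x_j$ be the columns of $B_1$. For a set $J$ of column indices, put $\Pi_J=\eta(\eta+\sum_{j\notin J}x_jx_j')^{-1}$. These matrices lie between $0$ and $I$ and increase with $J$. By the Schur complement formula and interlacing,
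\[
A_{jj}=(\eta+x_j'\Pi_{\{j\}}x_j)^{-1},\qquad \tr\Pi_J\le|J|+\tr\Pi_\emptyset=|J|+m-1+\eta T .
\]
Choose disjoint blocks $J$ of size $m$ that cover at least half of the columns. Given the columns outside $J$, the variables $x_j'\Pi_Jx_j$, $j\in J$, are i.i.d.\ with mean $\tr\Pi_J$. By the Markov and Hoeffding inequalities, at least half of them are at most $4\tr\Pi_J$, except with probability $e^{-m/8}$.

So w.o.p.\ at least $3n'/16$ indices satisfy $A_{jj}\ge(9m+4\eta T)^{-1}$. With $y=mT/n'$ this gives $9y+4y^2\ge3/16$, hence $y\ge c$.
\end{proof}

\noindent{\bf Convention.} Lemmas~\ref{sb} and~\ref{deloc} provide $c_0\in(0,1/2)$ with the following property. When $m\ge m_*$, the variables $Z$, $D$, $U$, their variants with a row or column omitted, and the variables $\rho_i$ below are all at least $c_0$ w.o.p. Inside expectations, we replace them by their maximum with $c_0$ when they occur in a logarithm or a denominator. All moments of the resulting logarithms are polynomially bounded in $n$. By the Cauchy--Schwarz inequality, the exceptional events then contribute $O(n^{-A})$ for every $A$, and we omit such terms. In particular we identify $\E\zeta_k$ and $\E S_{n,1}$ with the truncated means of Section~\ref{dec}.

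\begin{lem}\label{diag}
Let $m=m_k\ge m_*$ and $\rho_i=1+\sum_{j<k}(u_{ij}-1/n)$. The weights $a_i$ of $P_k$ satisfy
\begin{equation}\label{arho}
\E\min\big(1,(a_i\rho_i-1)^2\big)\lesssim\ep^2+1/m .
\end{equation}
Moreover $\E v\lesssim\ep+1/m$, and $\E v\ge c\ep-C/m$ if $k-1\ge n/4$.
\end{lem}

\begin{proof}
Take $i=1$. Let $B_1$ be $B_{n,k-1}$ without its first row, let $x_j$ be its columns, and put $A=(B_1'B_1)^{-1}$, which exists w.o.p. Let $P^j$ (resp.\ $P^{jl}$) project onto the orthogonal complement of the columns other than $x_j$ (resp.\ other than $x_j,x_l$). W.o.p.\ these projections are regular, of ranks $m$ and $m+1$.

Put $z_j=x_j'P^jx_j/(m\tau)$ and $y_j=f(z_j-1)$. Here $f$ is bounded with two bounded derivatives, and $f(z-1)=1/z-1$ for $z\ge c_0$. We have $A_{jj}=1/(m\tau z_j)$ and $1/P_{11}=1+\sum_{j,l}A_{jl}\xi_{1j}\xi_{1l}$. Hence, w.o.p.,
\begin{equation}\label{schur}
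\frac1{a_1}-\rho_1=\sum_ju_{1j}y_j+\frac mn\sum_{j\ne l}A_{jl}\xi_{1j}\xi_{1l},
\end{equation}
and $A$ and the $y_j$ are independent of the first row.

\emph{The off-diagonal sum.} Inverting a $2\times2$ Schur complement gives
\[
A_{jl}=-A_{jj}\,\frac{x_j'P^{jl}x_l}{x_l'P^{jl}x_l}.
\]
So $|A_{jl}|\lesssim m^{-2}|x_j'P^{jl}x_l|$ on a w.o.p.\ event depending only on $B_1$. Since $\E(x_j'P^{jl}x_l)^2\lesssim m$, the last term of (\ref{schur}) has second moment $O(1/m)$ on this event.

\emph{The average of the $y_j$.} Splitting $z_j$ into its diagonal and off-diagonal parts, Lemma~\ref{wt} and the bound in (\ref{om}) give $\E y_j^2\lesssim\ep+1/m$. For $j=1,2$ let $z_j^*=x_j'P^{12}x_j/((m+1)\tau)$ and $y_j^*=f(z_j^*-1)$. The projection $P^{12}-P^j$ has rank at most one and is independent of $x_j$, so $\E|y_j-y_j^*|\lesssim1/m$. Given a regular $P^{12}$, the variables $y_1^*,y_2^*$ are independent, with means $O(\ep+m^{-1/2})$ by Lemma~\ref{wt}. Hence $|\E y_1y_2|\lesssim\ep^2+1/m$, and
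\[
\E\Big(\frac1n\sum_jy_j\Big)^2\lesssim\ep^2+\frac1m .
\]

\emph{The diagonal sum.} Let $\bar u_{1j}=\min(u_{1j},1/\tau)$, which has mean $1/n$. Since $\rho_1\ge\max(c_0,u_{1j})$ w.o.p.,
\[
\frac1{\rho_1}\Big|\sum_ju_{1j}y_j\Big|\lesssim\Big|\frac1n\sum_jy_j\Big|+\Big|\sum_j\Big(\bar u_{1j}-\frac1n\Big)y_j\Big|+\sum_j{\bf 1}_{\{\xi_{1j}^2>n\}}|y_j| .
\]
Both $\E\bar u_{1j}^2$ and $\Pp(\xi^2>n)$ are $O(\ep/n)$. So the last two terms have second moments $O(\ep\,\E y_1^2)$. Dividing (\ref{schur}) by $\rho_1$ and using $\min(1,|x-1|)\lesssim|1/x-1|$, we get (\ref{arho}).

Finally, when $a_1\le C_0$, each of $|a_1-1|$ and $\min(1,|\rho_1-1|)$ is at most a constant times the sum of the other and $\min(1,|a_1\rho_1-1|)$. Since $\E v=\E(a_1-1)^2$, Lemma~\ref{wt} gives the two bounds on $\E v$.
\end{proof}

\subsection{Adding one column}

\begin{lem}\label{Lam}
Let $m=m_k\ge m_*$ and $\mu_k=\E[\Lambda_k|\F_{k-1}]$. Then
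\begin{gather}
\E\Var\big(\Lambda_k-(H_{n,k}-H_{n,k-1})\,\big|\,\F_{k-1}\big)\lesssim\lambda(\ep^2+1/m),\label{La}\\
\E\Lambda_k^2+\E|\mu_k|\lesssim\kappa+\lambda/m.\label{Lb}
\end{gather}
Moreover $\E\Lambda_k\le0$, and $\E\Lambda_k\le-c\ep^2+C\ep/m$ if $k-1\ge n/4$.
\end{lem}

\begin{proof}
In the first two steps we condition on $\F_{k-1}$, with $P$ regular.

\emph{First step: rough bounds.} The $u_i$ are exchangeable and $\sum_i(a_i-1)=0$. So $\E(D/U-1)=0$ and, for a weight $w=w(U)\ge0$,
\begin{equation}\label{exch}
\E\big[w\,(D/U-1)^2\big]=nv\;\E\big[w\,(u_1^2-u_1u_2)/U^2\big].
\end{equation}
When $D,U\ge c_0$, we have
\[
|\Lambda|\lesssim|D/U-1|(1+\log_+U),\qquad (1+\log_+U)\,u_1/U\lesssim\log(1+u_1).
\]
Taking $w=(1+\log_+U)^2$ gives $\E\Lambda^2\lesssim\lambda v$.

Next, $-\mu_k=\E\phi(D/U)$, and $(x-1)^2\lesssim\phi(x)\lesssim\log^2x$ on $(0,C_0]$. We have $\E u_1u_2/U^2\le1/(n(n-1))$. Also $\E u_1^2/U^2\gtrsim\ep/n$, because $U-u_1\le4$ with probability at least $1/2$. So (\ref{exch}) with $w=1$ yields
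\begin{equation}\label{mu}
\max\big(0,\ v(c\ep-C/n)\big)\le-\mu_k\lesssim\E\Lambda^2\lesssim\lambda v .
\end{equation}
With Lemma~\ref{diag}, this proves the two claims on $\E\Lambda_k$.

\emph{Second step: separating the coordinates.} Put $\ell(a,x)=\log\frac{1+ax}{1+x}$, $D_{(i)}=D-a_iu_i$ and $U_{(i)}=U-u_i$. Setting $u_i$ to $0$ changes $\Lambda-\sum_l\ell(a_l,u_l)$ by
\[
\log\frac{1+a_iu_i/D_{(i)}}{1+a_iu_i/U_{(i)}}+\Big(\log\frac{U_{(i)}+a_iu_i}{U_{(i)}+u_i}-\log\frac{1+a_iu_i}{1+u_i}\Big).
\]
By the mean value theorem in the variables $\log D_{(i)}$ and $\log U_{(i)}$, its absolute value is at most
\[
C\min(1,u_i)\Big(\big|\log(D_{(i)}/U_{(i)})\big|+|a_i-1|\,|\log U_{(i)}|\Big).
\]
The two factors are independent. The remaining $n-1$ weights have average $1+O(1/n)$, so the first step applied to them gives $\E\log^2(D_{(i)}/U_{(i)})\lesssim\lambda v+n^{-2}$. Lemma~\ref{wt} gives $\E\log^2U_{(i)}\lesssim\lambda$. By the Efron--Stein inequality,
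\begin{equation}\label{sep}
\Var\Big(\Lambda-\sum_i\ell(a_i,u_i)\Big)\lesssim\ep\lambda v+\ep/n^2 .
\end{equation}

\emph{Third step: inserting the row sums.} We have $\ell(1/\rho,x)=h(x,\rho-1)$. For $a\le C_0$ and $\rho\ge c_0$,
\begin{equation}\label{swap}
|\ell(a,x)-h(x,\rho-1)|\lesssim\log(1+x)\min(1,|a\rho-1|).
\end{equation}
On $y\ge c_0/2-1$, the function $y\mapsto h(x,y)$ and its first two derivatives are $O(\log(1+x))$, and $h(x,0)=0$. After a smooth cutoff below $c_0-1$, Lemma~\ref{wt} gives, for each $x\ge0$,
\begin{equation}\label{lin}
\E\Big(h(x,\rho_i-1)-\sum_{j<k}\big(h(x,u_{ij})-\E h(x,u)\big)\Big)^2\lesssim\ep^2\log^2(1+x).
\end{equation}
The sum in (\ref{lin}) differs from $\sum_{j<k}\tilde h(x,u_{ij})$ by a term free of $x$. Now put $x=u_{ik}$. Given $\F_{k-1}$, the errors in (\ref{swap}) and (\ref{lin}) are independent over $i$, so their conditional variances add. With (\ref{sep}) and Lemma~\ref{diag}, this proves (\ref{La}).

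By (\ref{mu}), $\mu_k^2\le\frac12\E[\Lambda_k^2|\F_{k-1}]$, so $\E\Lambda_k^2\le2\E\Var(\Lambda_k|\F_{k-1})$. Since $\E(H_{n,k}-H_{n,k-1})^2\le\kappa$, (\ref{Lb}) follows from (\ref{La}) and (\ref{mu}).
\end{proof}

Let $\hat\xi$ be $\xi$ clipped to $[-\sqrt n,\sqrt n]$, and let $\xi^\circ$ be $\hat\xi$ centered and scaled to variance one. For $m_k\ge m_*$, put $V_k=\sum_{i\ne l}q_{il}\xi^\circ_{ik}\xi^\circ_{lk}$ if $P_k$ is regular, and $V_k=0$ otherwise. Put also
\[
\beta_m=\frac1m+\frac\ep{\sqrt m},\qquad\gamma_m=(\ep^{1/4}+m^{-1/2})\beta_m .
\]

\begin{lem}\label{The}
Given a regular $P_k$ of rank $m\ge m_*$, we have $\E V=0$, $\E V^2=2\omega$ and
\[
\E|V|^3+\E(\Theta-V)^2+|\E\Theta+\omega|\lesssim\gamma_m .
\]
\end{lem}

\begin{proof}
\emph{Moments of $V$.} We have $\E(\xi^\circ)^4\lesssim n\ep$, $|q_{il}|\le C_0/n$ and $\sum_lq_{il}^2=q_{ii}/m$. Let $(\xi_l^\bullet)$ be an independent copy of $(\xi_l^\circ)$. Decoupling, symmetrization and Khinchine's inequality for quadratic forms \cite[Chapter 3]{PG} give the first inequality in
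\[
\E V^4\lesssim\E\Big(\sum_{i\ne l}q_{il}^2(\xi_i^\circ\xi_l^\bullet)^2\Big)^2
\lesssim\omega^2+n\ep\sum_i\frac{q_{ii}^2}{m^2}+(n\ep)^2\sum_{i\ne l}q_{il}^4\lesssim\beta_m^2 .
\]
Hence $\E|V|^3\le\|V\|_2\|V\|_4^2\lesssim m^{-1/2}\beta_m$.

Let $\hat\Gamma$ be $\Gamma$ with $\hat\xi$ in place of $\xi$. We have $(\E\hat\xi)^2\le\Pp(\xi^2>n)\le\ep/n$ and $\E\hat\xi^2=\tau$. The off-diagonal part of $(q_{il})$ has operator norm at most $1/m$. Expanding $\hat\Gamma$ therefore gives $\E(\hat\Gamma-V)^2\lesssim\ep/m^2$.

\emph{Large entries.} We work on the w.o.p.\ event $\{D,Z\ge c_0\}$. Write $\Gamma$ as $\frac2\tau\xi_i\sum_{l\ne i}q_{il}\xi_l$ plus a term free of $\xi_i$. Since $D\ge\max(c_0,q_{ii}\xi_i^2)$, we get
\[
\E[\Gamma^2/D;\ \xi_i^2>n]\lesssim\Pp(\xi^2>n)/m.
\]
Let $\mathcal B=\{\max_i\xi_i^2>n\}\cup\{D>2\}$. Then $\Pp(\mathcal B)\lesssim\ep$, and $\Gamma=\hat\Gamma$ when no entry is clipped. Summing over $i$ and using the Cauchy--Schwarz inequality,
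\begin{equation}\label{bad}
\E[V^2+\Gamma^2/D;\ \mathcal B]\lesssim\sqrt\ep\,\beta_m .
\end{equation}
Put $T=\Gamma/D$. Outside $\mathcal B$ we have $|T-V|\lesssim|\hat\Gamma-V|+|V||D-1|$, and $\E[(D-1)^4;\mathcal B^c]\lesssim\ep$ by Lemma~\ref{wt}. Together with (\ref{bad}) this gives
\[
\E(T-V)^2\lesssim\sqrt\ep\,\beta_m,\qquad\text{hence}\qquad\E|T^2-V^2|\lesssim\ep^{1/4}\beta_m .
\]

\emph{Expansion of the logarithm.} We have $\Theta=T-\phi(1+T)$ and $1+T\ge c_0/D$. On $\mathcal B$, both $\Theta^2$ and $\phi(1+T)$ are at most $CT^2(1+\log_+D)^2\lesssim\Gamma^2/D$. Outside $\mathcal B$,
\[
|\phi(1+T)-T^2/2|+\phi(1+T)^2\lesssim T^2\min(1,|T|)\lesssim|V|^3+(T-V)^2 .
\]
Thus $\E(\Theta-V)^2\lesssim\gamma_m$ and $\E\phi(1+T)=\omega+O(\gamma_m)$.

\emph{The mean of $T$.} Up to negligible terms, $\E T=\int_0^n\E[\Gamma e^{-yD}]\,dy$, where the expectation on the right is unrestricted. By independence,
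\[
\E[\Gamma e^{-yD}]=\frac{\E e^{-yD}}\tau\sum_{i\ne l}q_{il}w_iw_l,\qquad
w_i=\frac{\E[\xi(e^{-ya_iu}-1)]}{\E e^{-ya_iu}} .
\]
For $y\le n$ the denominator of $w_i$ is at least $e^{-C_0/\tau}$, by Jensen's inequality. So $w_i^2\lesssim(1+y)^2\ep/n$ by the Cauchy--Schwarz inequality. Lemma~\ref{sb} gives $\E e^{-yD}\le e^{-c_0y}+Ce^{-cn}$. Hence $|\E T|\lesssim\ep/m\le\gamma_m$.
\end{proof}

We record two elementary bounds. For $0<\theta\le1$ and any $A$, writing $\ep=n^{-1/2}(\sqrt n\,\ep)$ gives
\begin{equation}\label{small}
\ep^\theta\log^An=o(1+\sqrt n\,\ep),\qquad\text{and consequently}\qquad\sum_{m_*\le m\le n}\gamma_m=o(1+\sqrt n\,\ep).
\end{equation}
By (\ref{par}), the first bound also holds with $\lambda^\theta$ in place of $\ep^\theta$.

\subsection{Proof of Proposition \ref{mv}}

Put $R_{n,r}=\sum_{k\le r}(\zeta_k-\E\zeta_k)-H_{n,r}$. We have $|\Theta|\lesssim|\Gamma|$, so (\ref{om}) and (\ref{La}) give
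\begin{equation}\label{inc}
\E\big(R_{n,r}-\E[R_{n,r}|\F_{r-1}]\big)^2\lesssim1/m_r+\lambda\ep^2 .
\end{equation}
W.o.p., $R_{n,r}$ equals $\Upsilon_{n,r}-H_{n,r}$ up to a constant, and this is a symmetric function of $b_1,\dots,b_r$. So (\ref{inc}) remains true when any other column is integrated out instead of $b_r$. The Efron--Stein inequality proves part 1.

By (\ref{om}) and Lemmas~\ref{diag} and~\ref{The}, $\E\Theta_k=1/n-1/m_k+O(\gamma_{m_k})$. Hence, by (\ref{small}),
\[
\Delta_{n,r}=-\sum_{k\le r\wedge(n-m_*)}\E\Lambda_k+o(1+n\ep^2)
\]
uniformly in $r$. Part 2 follows from Lemma~\ref{Lam}, since $\lambda\log n=o(1+n\ep^2)$.\qed

\subsection{Proof of Theorem \ref{G1}}

The next lemma serves both ensembles.

\begin{lem}\label{edge}
Let $r\le n$, and let $s=s_n\to\infty$ satisfy $L+n\kappa\lesssim s^2\lesssim n$. Put $\bar m=\lfloor ns^{-3/2}\rfloor$ and $r_1=r\wedge(n-\bar m)$. Then
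\[
\Upsilon_{n,r}-M^G_{n,r}=H_{n,r_1}+\mathcal V+o_{\Pp}(s),
\]
where $\E[e^{i\theta\mathcal V/s}|\F_{r_1}]-e^{-\theta^2L/s^2}\to0$ in $L^1$ for every $\theta$.
\end{lem}

\begin{proof}
Note that $\bar m\gtrsim n^{1/4}$, and that the quantities in (\ref{small}) are $o(s)$. Put $r_2=r\wedge(n-m_*)$ and $\mathcal V=\sum_{r_1<k\le r_2}V_k$.

\emph{Columns $k\le r_1$.} Proposition~\ref{mv} gives $\E R_{n,r_1}^2\lesssim s^{3/2}+\lambda s^2=o(s^2)$.

\emph{Columns $r_1<k\le r_2$.} Split $\sum(\zeta_k-\E\zeta_k-V_k)$ into its martingale and predictable parts. By (\ref{om}), (\ref{Lb}) and Lemma~\ref{The}, the variance of the first and the $L^1$ norm of the second are both at most
\[
C\Big(\bar m\kappa+\lambda\log n+\sum_{m_*\le m\le n}\gamma_m+1\Big)=o(s).
\]
So this sum is $o_\Pp(s)$. Moreover, w.o.p.,
\[
\E[e^{i\theta V_k/s}|\F_{k-1}]=e^{-\theta^2/(m_ks^2)}+O\big((\gamma_{m_k}+1/n)/s^2\big),
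\]
and the errors sum to $o(1)$. The sum $\sum_{r_1<k\le r_2}1/m_k$ differs from $L$ by $O(\log s)$, plus $O(\log m_*)$ if $r>r_2$. In the latter case $s^2\gtrsim\log n$, so the difference is always $o(s^2)$. Successive conditioning gives the claim on $\mathcal V$.

\emph{Columns $k>r_2$.} Here $m=m_k\le m_*$ and $s^2\gtrsim\log n$, and we do not use the convention for $Z$ and $D$. Call $P_k$ admissible if it has rank $m_k$ and its diagonal entries are at most $C_0m_*/n$. The diagonal bound holds w.o.p., because the $P_k$ decrease.

Condition on an admissible $P_k$, and let $z$ be a unit vector in its range. Then $\|z\|_\infty^2\le C_0m_*/n$ and $Z\ge(z'b_k)^2/m$. By Lemma~\ref{sb},
\begin{equation}\label{low}
\Pp(Z\le x)\lesssim\sqrt{mx}+\sqrt{m_*/n},\qquad\Pp(Z<c_0)\lesssim e^{-cm}.
\end{equation}
Also $\Pp(Z>n)\lesssim1/n$. The rank drops by one whenever $Z>0$. By induction, with probability $1-o(1)$ all these $P_k$ are admissible and all these $Z_k$ lie in $[n^{-1/2},n]$.

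Let $Z^*$ be $Z$ clipped to that interval. Lemma~\ref{wt}, applied to the weights $a_i/m_*$, gives $\E\min(1,(D-1)^2)\lesssim m_*^2\ep$. We bound $|\log Z^*-\Gamma|$ in three cases:
\begin{itemize}
\item by $\log n+|\Gamma|$ if $|D-1|>1/2$;
\item by $C(|D-1|+\Gamma^2)$ if $|D-1|\le1/2$ and $Z\ge c_0$;
\item by $2+|\log Z^*|$ if $|D-1|\le1/2$ and $Z<c_0$.
\end{itemize}
By (\ref{low}) and the Cauchy--Schwarz inequality, the third case contributes $O(e^{-cm}(1+\log m))$ to the expectation. Therefore
\[
\E|\log Z^*-\Gamma|\lesssim1/m+\sqrt\ep\,\log^5n .
\]
The $\Gamma_k$, restricted to admissible $P_k$, are martingale differences with total variance $O(\log m_*)$. Also $\E|\log U_k|\lesssim\sqrt\lambda$. So
\[
\sum_{r_2<k\le r}\zeta_k=O_\Pp(\log m_*+\sqrt\lambda\,\log^7n)=o_\Pp(s).\qedhere
\]
\end{proof}

Apply the lemma with $s=\sigma_{n,r}$. The variable $H_{n,r_1}$ is $\F_{r_1}$-measurable, and $\Var(H_{n,r}-H_{n,r_1})\le\bar m\kappa=o(s^2)$. This proves the relation $\simeq$.

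Under (R), there is $c>0$ with $\Pp(\xi^2>ny)\lesssim y^{-c}\Pp(\xi^2>n)$ for $y\ge1$. Hence
\begin{equation}\label{Rm}
n\E\log^p(1+u)\lesssim\ep\qquad(p=2,3,4).
\end{equation}
By (\ref{hb}) in the Appendix, $|\tilde h(x,y)|\lesssim(\log(1+x)+1/n)(\log(1+y)+1/n)$. Expand the fourth moment of $\sum_{j<k}\tilde h(u_{1j},u_{1k})$. A nonzero term involves at least two indices, each occurring between two and four times. By (\ref{Rm}), summing over each index gives a factor $O(\ep)$. So this moment is $O(\ep^2)$, and the Lyapunov ratio of $H_{n,r}/s$ is $O(n\ep^2/s^4)=O(s^{-2})$. With (\ref{var}), this gives the convergence to $N$.\qed

\subsection{Proof of Theorem \ref{G2}}

\begin{lem}\label{unif}
Assume that $1-\tau\lesssim\ep$, $\lambda\le n^{-c}$, $s\ge n^c$ and $n\kappa\lesssim s^2\lesssim n$. Then
\[
\max_{r\le n}|\Upsilon_{n,r}-M^G_{n,r}-H_{n,r}|=o_\Pp(s).
\]
\end{lem}

\begin{proof}
By the previous proof, the last $m_*$ terms $\zeta_k$ are all $O(\log n)$ with probability $1-o(1)$. For $r\le n-m_*$ put $A_r=\sum_{k\le r}(\mu_k-\E\mu_k)$. Doob's inequality, (\ref{inc}) and Lemma~\ref{The} give, for some $c'>0$,
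\[
\big\|\max_r|R_{n,r}-A_r|\big\|_2\lesssim\log n+\sqrt{n\lambda}\,\ep+\sqrt n\,\ep^{5/4}\lesssim sn^{-c'}.
\]
Let $\bar m=\lfloor ns^{-3/2}\rfloor$. By (\ref{Lb}), $\sum_{n-\bar m<k\le n-m_*}\E|\mu_k|=o(s)$. By Proposition~\ref{mv}, after decreasing $c'$, we have $\|A_r\|_2\lesssim sn^{-c'}$ for each $r\le n-\bar m$. It remains to bound the maximum over these $r$.

We have $\mu_k=g(a)-g(1,\dots,1)$ with $g(a)=\E\log\sum_i a_iu_i$. For weights in $[0,C_0]$ with sum $n$, and $\bar u=\min(u,1/\tau)$,
\[
\E\bar u\;\E\frac1{D_{(i)}}-C\,\E\bar u^2\le\partial_ig=\E\frac{u_i}D\le\E u\;\E\frac1{D_{(i)}} .
\]
Lemma~\ref{wt} gives $\E(1/D_{(i)})=1+O(\ep)$. As $1-\tau\lesssim\ep$, we get $\partial_ig=(1+O(\ep))/n$.

Deleting one of the first $k-1$ columns w.o.p.\ preserves $\sum_i a_i=n$ and moves $a$ by at most $2n/m_k$ in $\ell^1$. It therefore changes $g(a)$ by $O(\ep/m_k)$. By the Efron--Stein inequality,
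\[
\|\mu_k-\E\mu_k\|_2\lesssim\sqrt n\,\ep/m_k\lesssim s/m_k .
\]
Cut $[1,n-\bar m]$ into $O(\log^3n)$ intervals, on each of which $\sum1/m_k\le\log^{-2}n$. Summing second moments over the endpoints and the intervals,
\[
\E\max_{r\le n-\bar m}A_r^2\lesssim s^2\log^3n\,\big(n^{-2c'}+\log^{-4}n\big)=o(s^2).\qedhere
\]
\end{proof}

Under regular variation with $2\le\alpha<4$, we have $\Pp(u>x)/\Pp(\xi^2>n)\to x^{-\alpha/2}$. Potter's bounds and Karamata's theorem \cite{BGT}, together with (\ref{hb}), allow us to pass to the limit in the integrals defining $\lambda$ and $\kappa$. This gives the variances in Theorems~\ref{G2} and~\ref{W2}. It also gives $\lambda\lesssim\ep=n^{1-\alpha/2+o(1)}$, and $1-\tau\lesssim\ep$ if $\alpha>2$.

For $2<\alpha<3$, Lemma~\ref{unif} reduces the problem to the martingales $H_{n,\lfloor nt\rfloor}/\sigma_{n,n}$. By (\ref{var}) and the Lyapunov bound above, their finite-dimensional laws converge to those of ${\bf B}_{t^2}$. Martingales bounded in $L^2$ whose finite-dimensional laws converge to those of a continuous process converge in the Skorokhod space \cite[Proposition 1.2]{A}.\qed

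\subsection{Proof of Theorem \ref{G3}}

\emph{Sufficiency.} Under the first condition, $n\kappa\to0$ by Lemma~\ref{tails}. Fix $t_0<1$. By (\ref{Lb}), Lemma~\ref{The}, (\ref{small}) and Doob's inequality,
\[
\max_{r\le nt_0}\Big|\sum_{k\le r}(\zeta_k+\omega_k-V_k)\Big|\to0\quad\text{in probability.}
\]
By (\ref{om}) and Lemma~\ref{diag}, $\sum_{k\le nt}\omega_k\to-\log(1-t)-t$ in probability, uniformly on $[0,t_0]$. Also $\sum_{k\le nt_0}\E|V_k|^3\to0$. The martingale invariance principle \cite[VIII.3.33]{JS} shows that $\sum_{k\le nt}V_k$ converges to the centered Gaussian process with independent increments and variance $-2\log(1-t)-2t$. By (\ref{perp}) and Stirling's formula, the limiting drift is $t+\frac12\log(1-t)$. The limit is therefore $Y$.

Under the second condition, $n\kappa=o(\sqrt{\log n})$. Then $H_{n,n}$ and $\Delta_{n,n}$ are negligible at scale $\sqrt{\log n}$, and Theorem~\ref{G1} and (\ref{stir}) give the convergence. The independence follows from Lemma~\ref{edge}, because the process on $[0,t_0]$ is $\F_{r_1}$-measurable.

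\emph{Necessity in part 1.} If the condition fails, Lemma~\ref{tails} gives a subsequence along which $n\ep^2\ge c$ and $\kappa\lesssim\ep^2$. Take $r=\lfloor n/2\rfloor$. Convergence to $Y$ would make $H_{n,r}+R_{n,r}-\Delta_{n,r}$ converge to a centered Gaussian law. This variable has variance $O(1+n\ep^2)$ and mean at most $-cn\ep^2+o(1)$. Tightness forces $n\ep^2$ to be bounded. The variable is then bounded in $L^2$, so its mean tends to $0$, a contradiction.

\emph{Necessity in part 2.} If the condition fails, there is a subsequence along which $n\ep^2\ge c\sqrt{\log n}$ and $\kappa\lesssim\ep^2$. Suppose that the logarithmic law holds. Theorem~\ref{G1} and (\ref{stir}) give $\Delta_{n,n}\lesssim\sigma_{n,n}\lesssim(\log n+n\ep^2)^{1/2}$. By Proposition~\ref{mv}, $n\ep^2\lesssim\sqrt{\log n}$. Then $H_{n,n}$ is negligible and $(\Upsilon_{n,n}-M^G_{n,n})/\sqrt{2\log n}\Rightarrow N$. Comparing the two centerings gives $\Delta_{n,n}=o(\sqrt{\log n})$, which contradicts $\Delta_{n,n}\gtrsim n\ep^2$.\qed

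\section{Proofs of Section \ref{wish}}\label{pw}

\subsection{The radial part}

For $U_{(i)}\ge c_0$ we have $|\log(1+u_i/U_{(i)})-\log(1+u_i)|\lesssim\min(1,u_i)|\log U_{(i)}|$. The Efron--Stein inequality gives $\Var(\log U-\sum_i\log(1+u_i))\lesssim\ep\lambda$. By Kolmogorov's inequality,
\begin{equation}\label{rad}
\max_{r\le n}|S_{n,r}-re_n-K_{n,r}|=O_\Pp(\sqrt{n\ep\lambda})=o_\Pp(\sqrt{n\lambda}).
\end{equation}
The variable $W=\|b_1\|^2/n=\tau U$ has mean one, so $-e_n=\E\phi(W)$. On $[c_0,\infty)$, $\phi(x)$ is comparable to $\min(|x-1|,(x-1)^2)$. We deduce that
\begin{equation}\label{en}
c\ep-C/n\le-e_n\lesssim\ep+1-\tau .
\end{equation}
For the lower bound, use $\phi(W)\gtrsim(\tanh(U-1)-\tanh(1/\tau-1))^2$ and Lemma~\ref{wt}. For the upper bound, write $W$ as $n^{-1}\sum_i\min(\xi_i^2,n)$, which has mean $\tau$ and variance at most $\ep$, plus a nonnegative variable of mean $1-\tau$.

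\subsection{Proofs of Theorems \ref{W1} and \ref{W2}}

Apply Lemma~\ref{edge} with $s=s_{n,r}$. Since $n\kappa\lesssim n\ep\lambda=o(s^2)$, the term $H_{n,r_1}$ is negligible. Also $\Var(K_{n,r}-K_{n,r_1})\le\bar m\lambda=o(s^2)$. With (\ref{perp}) and (\ref{rad}),
\[
\Xi_{n,r}-M^W_{n,r}=K_{n,r_1}+\mathcal V+o_\Pp(s).
\]
As $K_{n,r_1}$ is $\F_{r_1}$-measurable, the relation $\simeq$ follows.

Write $N$ as a sum of $n$ i.i.d.\ Gaussian variables. Then $(K_{n,r}+\sqrt{2L}N)/s$ is a sum of independent centered terms with uniformly small variances and total variance $1+o(1)$. The Lindeberg--Feller theorem gives the criterion (\ref{lind}), and (\ref{Rm}) implies it.

For Theorem~\ref{W2}, the variance was computed above. Let $2<\alpha<4$. By Lemma~\ref{unif} with $s=s_{n,n}$, Doob's inequality for $H$, and (\ref{rad}), it suffices to treat $K_{n,\lfloor nt\rfloor}/s_{n,n}$. This process has independent increments and satisfies (\ref{lind}), so it converges to ${\bf B}$.\qed

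\subsection{Proof of Proposition \ref{pois}}

Let $(n_j)$ be an increasing sequence of large integers and $l_j=(\log n_j)^{2/3}$. Let $\xi$ be symmetric with $\Pp(\xi^2=n_je^{l_j})=n_j^{-2}$. Put the remaining mass on two points, chosen so that $\E\xi^2=1$.

If $(n_j)$ grows fast enough, all moments of order $p<4$ are finite. At $n=n_j$, the atoms other than the $j$-th pair then contribute to $n\lambda$ at most
\[
C\Big(1+\sum_{i<j}e^{2l_i}+n_j^2\sum_{i>j}\frac{\log^2n_i}{n_i^2}\Big)=o(l_j^2).
\]
Since $\log n_j=o(l_j^2)$, we get $s_{n,n}\sim l_j$. Up to $o_\Pp(1)$, the variable $1+K_{n,n}/l_j$ is the number of entries whose square is $n_je^{l_j}$. This number is binomial with parameters $(n_j^2,n_j^{-2})$. Theorem~\ref{W1} gives the Poisson limit, and the convergence of types theorem gives the last claim.\qed

\subsection{Proof of Theorem \ref{W3}}

\emph{Part 1.} Let $\nu<\infty$ and $W_k=\|b_k\|^2/n$, so that $\log W_k=W_k-1-\phi(W_k)$. The variables $n(W_k-1)^2$ have mean $\nu$. They are uniformly integrable, since they converge in law to a limit with the same mean. Hence $\sum_{k\le nt}\phi(W_k)\to\nu t/2$ uniformly in probability, and the $W_k-1$ satisfy Lindeberg's condition.

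The form $V_k$ has no diagonal terms, so $\E[V_k(W_k-1)|\F_{k-1}]=0$. The proof of Theorem~\ref{G3}, applied to the pair $(V_k,W_k-1)$, gives the stated limit.

If $\nu=\infty$, then $n\ep\to\infty$. Lemma~\ref{tails} gives a subsequence along which $\lambda\lesssim\ep$. By Proposition~\ref{mv}, (\ref{rad}) and (\ref{en}), for each $t\in[1/2,1)$ the process is at most $-cn\ep+O_\Pp(\sqrt{n\ep})$ along it. So it is not tight.

\emph{Part 2.} Under (\ref{girko}), Lemma~\ref{tails} gives $n\lambda+n(1-\tau)=o(\sqrt{\log n})$. So $K_{n,n}$, $\Delta_{n,n}$ and $ne_n$ are negligible, and Theorem~\ref{W1} gives the convergence. The independence follows from Lemma~\ref{edge} as before.

If (\ref{girko}) fails, take a subsequence along which $n\ep\ge c\sqrt{\log n}$ and $\lambda\lesssim\ep$. By Proposition~\ref{mv}, (\ref{stir}) and (\ref{en}),
\begin{equation}\label{shift}
-n-\tfrac12\log n-M^W_{n,n}\gtrsim n\ep .
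\end{equation}
Suppose that the logarithmic law holds. Theorem~\ref{W1} then gives $n\ep\lesssim s_{n,n}\lesssim(\log n+n\ep)^{1/2}$, so $n\ep\lesssim\sqrt{\log n}$. Thus $K_{n,n}$ is negligible and $(\Xi_{n,n}-M^W_{n,n})/\sqrt{2\log n}\Rightarrow N$. The left side of (\ref{shift}) must then be $o(\sqrt{\log n})$, a contradiction.\qed

\section{Appendix: some estimates for independent variables}

The first lemma is of a standard kind. The conditioning in its proof follows Tao and Vu \cite{TV}.

\begin{lem}\label{sb}
Let $b$ be a vector of independent copies of $\xi$. If $A\ne0$ is positive semidefinite, $z$ is a unit vector and $x\ge0$, then
\[
\Pp(b'Ab\le c\tr A)\lesssim e^{-c\tr A/\|A\|},\qquad \Pp(|z'b|\le x)\lesssim x+\|z\|_\infty .
\]
\end{lem}

\begin{proof}
Fix $x_0$ such that $\xi$ conditioned on $|\xi|\le x_0$ is not constant, and let $I=\{i:|\xi_i|\le x_0\}$. By Chernoff's bound, $\sum_{i\in I}A_{ii}\gtrsim\tr A$, except with probability $e^{-c\tr A/\|A\|}$.

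Condition on such an $I$ and on the coordinates outside $I$. Then $F=\|A^{1/2}b\|$ is a convex $\|A\|^{1/2}$-Lipschitz function of independent bounded variables, and $\E F^2\gtrsim\tr A$. Talagrand's inequality \cite[Theorem 6.6]{T} gives $\Pp(|F-\operatorname{med}F|>y)\le4e^{-cy^2/\|A\|}$. In particular $\operatorname{med}F\ge\|F\|_2-C\|A\|^{1/2}$. The first bound follows, since it is trivial when $\tr A/\|A\|$ is bounded.

Let $Q(X,l)=\sup_y\Pp(y\le X\le y+l)$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{P} states that, for independent $X_i$ and $0<l_i\le l$,
\[
Q\Big(\sum_i X_i,l\Big)\le Cl\Big(\sum_i l_i^2(1-Q(X_i,l_i))\Big)^{-1/2}.
\]
Take $X_i=z_i\xi_i$, $l=2x+\|z\|_\infty$ and $l_i=\delta|z_i|$, where $\delta\le1$ satisfies $Q(\xi,\delta)<1$.
\end{proof}

\begin{lem}\label{wt}
Let $X=\sum_{i\le p}a_i(u_i-1/n)$, where $p\le n$, $0\le a_i\le C_0$ and the $u_i$ are independent copies of $u$. Let $f(0)=0$ and $|f|,|f'|,|f''|\le1$. Then
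\[
\E\min(1,X^2)\lesssim\ep,\qquad|\E f(X)|\lesssim\ep,\qquad\E\log^2(1+|X|)\lesssim\lambda .
\]
If all $a_i=1$, then
\[
\E\Big(f(X)-\sum_{i\le p}\big(f(u_i)-\E f(u)\big)\Big)^2\lesssim\ep^2 .
\]
If moreover $p\ge n/4$, then $\E\min(1,X^2)\ge\Var\tanh X\ge c\ep-C/n$.
\end{lem}

\begin{proof}
Let $\bar X$ be $X$ with $\min(u_i,1/\tau)$ in place of $u_i$. It is centered, has variance $O(\ep)$, and differs from $X$ with probability at most $\ep$. With Taylor's formula, this gives the first two bounds. The third follows from
\[
\log(1+|X|)\le|\bar X|+\sum_i{\bf 1}_{\{\xi_i^2>n\}}\log(1+C_0u_i).
\]
Next, $|f(y+x)-f(y)-f(x)|\lesssim\min(1,|x|)\min(1,|y|)$. Take $x=u_i$ and $y=X-u_i$. The Efron--Stein inequality gives $\Var(f(X)-\sum_i f(u_i))\lesssim\ep^2$, and the fourth bound follows. For the last claim, apply it to $f=\tanh$, for which $\Var f(u)\ge c\ep/n-C/n^2$.
\end{proof}

\noindent\emph{Proof of (\ref{par}) and (\ref{var}).} We have $n\ep\ge\tau^2$, and $\ep$ is comparable to $n\E\min(1,u)^2$. Since $n\log^2(1+u)\lesssim\xi^2\min(1,\xi^2/n)$, dominated convergence gives $\lambda\to0$. Splitting at $\xi^2=n^4$ gives $\lambda\lesssim\ep\log^2n$. The bounds on $\kappa$ follow from
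\begin{equation}\label{hb}
\frac{xy}{(1+x)(1+y)}\le|h(x,y)|\le\min(1,x)\log(1+y)\qquad(x,y\ge0).
\end{equation}
Finally, $\E\log(1+u)\lesssim1/n$ and $|\E h(x,u)|\lesssim\min(1,x)/n$. So $n^2\E\tilde h(u,u')^2=\kappa+O(\ep/n)$, and (\ref{var}) follows because the summands are orthogonal.\qed

\begin{lem}\label{tails}
Let $\theta\in\{0,1/4\}$.
\begin{enumerate}
\item If $x^3\Pp(|\xi|>x)=o(\log^\theta x)$, then $\sqrt n\,\lambda=o(\log^\theta n)$. Otherwise there is a subsequence along which $\sqrt n\,\ep\gtrsim\log^\theta n$ and $\lambda\lesssim\ep$.
\item If {\rm(\ref{girko})} holds, then $n\lambda+n(1-\tau)=o(\sqrt{\log n})$. Otherwise there is a subsequence along which $n\ep\gtrsim\sqrt{\log n}$ and $\lambda\lesssim\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
The first direct claim follows by inserting the tail bound in
\[
\lambda=2n\int_0^\infty\Pp(u>y)\frac{\log(1+y)}{1+y}\,dy .
\]
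For the second, summing (\ref{girko}) over dyadic intervals gives $\Pp(|\xi|>x)=o(x^{-4}\sqrt{\log x})$. This controls $1-\tau$ and the part of $\lambda$ coming from $\xi^2>n$. The rest of $n\lambda$ is at most $C\,\E[\xi^4;\xi^2\le n]$.

For the converses we select peaks, in the manner of P\'olya. We have $n\Pp(\xi^2>n)\le\ep_n$ and $\E[\xi^4;\xi^2\le n]\le n\ep_n$. So if the hypothesis fails, then $\limsup w_n\ep_n>0$, where $w_n=\sqrt n/\log^\theta n$ in part 1 and $w_n=n/\sqrt{\log n}$ in part 2.

Given a large $n_0$ with $w_{n_0}\ep_{n_0}\ge c$, let $n\ge n_0$ maximize $\ep_n$. Since $w$ is eventually increasing, $w_n\ep_n\ge c$. For every integer $n'\ge n$ we have $\Pp(\xi^2>n')\le\ep_{n'}/n'\le\ep_n/n'$. Hence $n\Pp(u>y)\lesssim\ep_n/y$ for $y\ge2$, and the integral formula gives $\lambda\lesssim\ep$ at this $n$.
\end{proof}

\end{document}
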